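# High-order splitting without CFL conditions for dynamic boundary conditions, transmission problems and fluid–structure interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k$ we construct a splitting scheme of order $k$ for two evolution equations coupled through an interface. Each time step uses one Dirichlet solve and one Neumann solve, without iteration. The stability and error constants are independent of the mesh, and there is no condition linking the time step to the mesh size. The result covers parabolic problems with dynamic boundary conditions, parabolic transmission problems with arbitrary coefficient jumps, and Stokes flow coupled to a thick elastic solid with arbitrary density ratio. For parabolic systems we also characterise when explicit Dirichlet–Neumann coupling can be unconditionally stable: if it can be at all, it can be at every order.

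## 1. Introduction

Kovács and Lubich [1] studied problems of the form
$$
u_t-\Delta u=f_\Omega(u)\ \text{ in }\Omega,\qquad 
\mu u_t-\beta\Delta_\Gamma u+\kappa u+\partial_\nu u=f_\Gamma(u)\ \text{ on }\Gamma=\partial\Omega, \tag{1}
$$
and proposed to advance the bulk and the surface separately. The same task arises whenever two evolution equations are coupled by continuity of traces and balance of fluxes. A scheme is *loosely coupled* if it solves each subproblem once per time step $\tau$. The basic question is whether such a scheme can have high order uniformly in the mesh size $h$.

### Previous results

To my knowledge, the best results are the following.

* **Dynamic boundary conditions.** The Strang splittings of [1] show order reduction or mesh-dependent errors; see [2]. Altmann, Kovács and Zimmer [2] proved order one under $\tau\lesssim h$. Csomós, Farkas and Kovács [3] analysed a first-order semigroup splitting. Altmann and Zimmer [4] proved order two under $\tau\lesssim h$. Their experiments suggest that this condition is unnecessary and that higher orders are possible.
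* **Parabolic transmission problems.** Burman, Durst, Fernández, Guzmán and Liu [5] proved order two for a time-semidiscrete method with two sweeps per step. They need an assumption on the error of the first sweep, which is verified for a flat interface perpendicular to the outer boundary.
* **Stokes flow and a thick elastic solid.** Burman, Durst, Fernández, Guzmán and Ruz obtained order one up to a logarithm; see [6, Table 1]. Guo and Richter [6] and He, Wick, Yue and Zheng [7] obtained order one, with unconditional energy stability. For the related Stokes–Biot system, [8] proves mesh-independent stability of a formally second-order scheme, and [9] proves order two under $\tau\lesssim h^2$.

### New results

Theorems 1–3 give an abstract stability theorem, a converse and an error bound. Section 6 deduces the following for loosely coupled finite element schemes.

1. For (1) with $\beta>0$, plain extrapolation of the boundary values gives **every order, with no CFL condition**. This includes BDF1–BDF6 and Allen–Cahn nonlinearities. The CFL condition of [4] can be dropped. For $\beta=0$, in contrast, $\tau\lesssim h$ is necessary for this type of splitting.
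2. For transmission problems with bounded measurable coefficients, there are schemes of **every order that are stable for all $\tau$ and $h$**, uniformly in time.
3. For Stokes–elasticity coupling with any density ratio, there are schemes of **every order with mesh-independent error bounds**.

The constants depend on the material parameters and have not been optimised. In item 3, stability is uniform in time for $\tau\le\tau_0$, and holds for all $\tau$ on bounded time intervals. The threshold $\tau_0$ is independent of $h$, but may be very small for stiff solids or small viscosity. Domains are fixed and the time step is constant.

### Sources of ideas

Extrapolated Dirichlet data are used in [2, 4]. Our filter is modelled on the ImEx methods of Rosales, Seibold, Shirokoff and Zhou [10]. The generating-function technique follows Lubich and Ostermann [11]; it is used for weakly coupled elliptic–parabolic systems in [12]. The importance of which side receives the Dirichlet data goes back to Giles [13].

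## 2. The scheme and the main theorems

### 2.1 Coupled systems

Let $V_1,V_2$ be finite-dimensional real spaces. Let $\operatorname{tr}_1,\operatorname{tr}_2$ be linear maps from them into a common space, with $\operatorname{tr}_1V_1\subset\operatorname{tr}_2V_2$. Put
$$
W=V_1\times V_2,\qquad V=\{v\in W:\operatorname{tr}_1v_1=\operatorname{tr}_2v_2\},\qquad V_0=\ker\operatorname{tr}_2 .
$$
We regard $V_1,V_2$ as subspaces of $W$. We call $v_2$ an *extension* of $v_1$ if $(v_1,v_2)\in V$.

On $V_i$, let $m_i$ be an inner product and let $a_i,c_i$ be symmetric positive semidefinite forms. They represent mass, diffusion and elasticity. Their sums on $W$ are $m,a,c$, with (semi)norms $|\cdot|,|\cdot|_a,|\cdot|_c$. We seek $u(t)\in V$ and $y(t)\in W$ with
$$
m(u',v)+a(u,v)+c(y,v)=\ell(t;v)+m(F(u),v)\quad(v\in V),\qquad y'=u. \tag{2}
$$
If $c=0$, the variable $y$ plays no role. No constant below depends on the dimensions of the spaces.

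For $\omega>0$ define
$$
\|v\|_\omega^2=\omega|v|^2+|v|_a^2+\omega^{-1}|v|_c^2,\qquad
K(\omega)=\sup_{v_1\ne0}\ \min_{(v_1,v_2)\in V}\frac{\|v_2\|_\omega^2}{\|v_1\|_\omega^2}.
$$
The minimising extension depends linearly on $v_1$. We abbreviate
$$
\|v\|^2=\tau\|v\|_{1/\tau}^2=|v|^2+\tau|v|_a^2+\tau^2|v|_c^2 .
$$

### 2.2 The scheme

Let $(SU)^n=U^{n-1}$ and $\partial=\tau^{-1}\Delta(S)$, where $\Delta$ is the symbol of one of two methods.

* **BDF$k$, $k\le6$.** Here $\Delta(\zeta)=\sum_{j=1}^k(1-\zeta)^j/j$. There is $J=1$ stage, at time $n\tau$.
* **Radau IIA with $J=k\ge1$ stages** in $(n\tau,(n+1)\tau]$. Here $\Delta(\zeta)=A^{-1}(I-\zeta\mathbf 1e_k^T)$, with $A$ the Butcher matrix.

In both cases $\partial$ differentiates polynomials of degree $k$ exactly. The A-stable methods are BDF1, BDF2 and all Radau IIA methods. Forms are extended to stage vectors in $W^J$ by summing over the stages.

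Fix an integer $q\ge\max(k,2)$ and a number $r\in[0,1)$. Define the filter $D=\mathcal HU$ by
$$
D^n=0\quad(n<q),\qquad (1-rS)^qD^n=(1-S)^qU^n\quad(n\ge q).
$$
The predictor $(U-\mathcal HU)^n$ depends only on $U^0,\dots,U^{n-1}$. For $r=0$ it is polynomial extrapolation.

Given starting values $U^n\in V^J$, $Y^n\in W^J$ for $0\le n<q$, and loads $L^n$, determine $U^n,Y^n\in W^J$ for $n\ge q$ from
$$
\operatorname{tr}_2U_2^n=\operatorname{tr}_1(U_1-\mathcal HU_1)^n, \tag{3}
$$
$$
m(\partial U^n,\Phi)+a(U^n,\Phi)+c(Y^n,\Phi)=L^n(\Phi)\quad(\Phi\in V^J),\qquad \partial Y^n=U^n. \tag{4}
$$
This scheme is loosely coupled:

1. Equation (3) and the tests $\Phi\in V_0^J$ form a Dirichlet problem for subsystem 2.
2. The tests $(\Phi_1,E\Phi_1)$, for any linear extension operator $E$, then form a problem for subsystem 1. Its Neumann datum is the variational flux of subsystem 2.

Both problems are uniquely solvable because the eigenvalues of $\Delta(0)$ have positive real part; see Section 3.2.

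### 2.3 Results

For sums and maxima over $n\le N$, write
$$
\mathcal N(U,Y)=\max|U^n|+\max|Y^n|_c+\Big(\tau\sum|U^n|_a^2\Big)^{1/2}.
$$
Let $P_0$ be the $m_2$-orthogonal projection onto $V_0$. For strong coupling we use the condition
$$
\Big(\frac2{1+r}\Big)^{2q}<1+\frac1{4K_*^2}. \tag{5}
$$
For any $q$ and $K_*$, it holds when $r$ is close enough to $1$.

**Theorem 1 (stability).** *If $c\neq0$, let the method be A-stable and let $q>6k$. Assume one of the following.*

**(I) Weak coupling.** *$K(1/\tau)\le K_0$, where $K_0>0$ depends only on the method, $q$ and $r$. Any $r\in[0,1)$ is allowed.*

**(II) Parabolic–parabolic coupling.** *$c=0$, the method is A-stable, $K(\omega)\le K_*$ for all $\omega>0$, and (5) holds. The step $\tau>0$ is arbitrary.*

**(III) Parabolic–hyperbolic coupling.** *$c_1=0$, $a_2=0$, the method is A-stable, and (5) holds. For each $\omega\ge1$, every $v_1$ has an extension with*
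$$
\omega|v_2|^2\le K_*\|v_1\|_\omega^2,\qquad 
\omega|P_0v_2|^2+\omega^{-1}|v_2|_c^2\le K'\omega^{-1/2}\|v_1\|_\omega^2. \tag{6}
$$
*Moreover $\tau\le\tau_0$, where $\tau_0>0$ depends only on the method, $q,r,K_*,K'$.*

*Consider (3)–(4) with zero starting values, with $L^n=m(f^n,\cdot)+a(g^n,\cdot)$, and with the perturbed relation $\partial Y^n=U^n+z^n$. Then, for every $N$,*
$$
\mathcal N(U,Y)\le C\mathcal D,\qquad 
\mathcal D=\tau\sum\big(|f^n|+|z^n|_c\big)+\Big(\tau\sum|g^n|_a^2\Big)^{1/2}. \tag{7}
$$
*If $c=0$ and $g=0$, then also*
$$
\max|U^n|_a^2\le C\tau\sum|f^n|^2. \tag{8}
$$
*The constant depends only on the method, $q,r,K_*,K'$. In particular, it is independent of $N$ and $\tau$.*

Increasing $q$ requires more starting values and stored interface data, but no further solves per step.

**Theorem 2 (converse).** *Let $c=0$. Replace (3) by any fixed rule*
$$
\operatorname{tr}_2U_2^n=\sum_{j\ge1}\gamma_j\operatorname{tr}_1U_1^{n-j}
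$$
*whose real coefficients are not all zero. If (7) holds, then $K(1/\tau)$ is bounded in terms of $C$, the method and the rule. Hence, for a family of parabolic systems, the following are equivalent:*

* *some such rule satisfies (7) uniformly over the family and over $\tau>0$;*
* *$K(\omega)$ is bounded uniformly over the family and over $\omega>0$;*
* *for every $k$, a scheme (3)–(4) of order $k$ satisfies (7) uniformly.*

For the error bound we compare with functions $w:[0,T]\to V$ and $x,\varphi:[0,T]\to W$. In applications they are projections of the exact solution, the displacement and the nonlinear term. We assume bounds for

* the derivatives of $w$ up to order $k+1$ in $|\cdot|+|\cdot|_a+|\cdot|_c$;
* the derivatives of $x$ up to order $k+1$ in $|\cdot|_c$;
* the derivatives of $\varphi$ up to order $k$ in $|\cdot|$.

We also assume that, on $[0,T]$,
$$
\begin{gathered}
m(w',v)+a(w,v)+c(x,v)=\ell(t;v)+m(\varphi+f,v)+a(g,v)\quad(v\in V),\\
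x'=w+z,\qquad |f|+|g|_a+|z|_c+|F(w)-\varphi|\le\varepsilon_h,
\end{gathered}\tag{9}
$$
$$
|F(v)-F(w)|\le\Lambda\,(|v-w|+|v-w|_a)\qquad(v\in W). \tag{10}
$$
Write $w^n,x^n$ for the stage values, and put
$$
\varepsilon_0=\max_{n<q}\big(\|U^n-w^n\|+|Y^n-x^n|_c\big).
$$

**Theorem 3 (convergence).** *Assume the hypotheses of Theorem 1. Use (3)–(4) with*
$$
L^n=\ell^n+m\big([1-(1-S)^k]F(U)^n,\cdot\big),
$$
*where $\ell^n$ is $\ell$ at the stage times. For $(N+1)\tau\le T$,*
$$
\mathcal N(U-w,Y-x)\le C(\tau^k+\varepsilon_h+\varepsilon_0).
$$
*The constant depends in addition only on $T$, $\Lambda$ and the derivative bounds.*

*If $c=0$ and $g=0$, then (10) is needed only for $|v-w|+|v-w|_a\le1$, provided $\tau$, $\varepsilon_h$ and $\tau^{-1/2}\varepsilon_0$ are sufficiently small.*

## 3. The unsplit method

We complexify the spaces and extend the forms sesquilinearly. Throughout, $|\zeta|\le1$ and $\theta=|1-\zeta|>0$.

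### 3.1 The symbol

We use the following classical facts [14, Chapters IV–V].

* For BDF$k$, $k\le6$, the polynomial $\Delta(\zeta)/(1-\zeta)$ has no zeros in the closed unit disc. Also $|\arg\Delta(\zeta)|\le\pi-\alpha_k$ with $\alpha_k>0$.
* The Radau IIA stability function $e_k^T(I-\lambda A)^{-1}\mathbf 1=P(\lambda)/Q(\lambda)$ is the $(k-1,k)$ Padé approximant of $e^\lambda$. Here $Q(\lambda)=\det(I-\lambda A)$. One has $|P|<|Q|$ for $\operatorname{Re}\lambda<0$, and $|Q(it)|^2-|P(it)|^2=(\det A)^2t^{2k}$ for real $t$.
* For the A-stable methods there are weights $\mu_i>0$ such that sequences with zero starting values satisfy
$$
\tau\sum_{n\le N}\sum_{i=1}^J\mu_i\,m\big((\partial U)^{n,i},U^{n,i}\big)\ge\tfrac14|U^{N,J}|^2. \tag{11}
$$
Here $i$ is the stage index. This is algebraic stability for Radau IIA and G-stability for BDF2. It also holds with $c$ in place of $m$.

**Lemma 4.** *For all the methods,*
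$$
\|(\Delta(\zeta)+t)^{-1}\|\le \frac C{\theta+t}\qquad(t\ge0). \tag{12}
$$
*For the A-stable methods, every eigenvalue $\lambda$ of $\Delta(\zeta)$ has $\operatorname{Re}\lambda\ge\theta^{2k}/C$. All but at most one, counted with multiplicity, have $\operatorname{Re}\lambda\ge1/C$.*

*Proof.* For BDF, (12) follows from the first fact. For BDF1, $\operatorname{Re}(1-\zeta)\ge\theta^2/2$. For BDF2, this gives $\operatorname{Re}\Delta\ge(\operatorname{Re}(1-\zeta))^2\ge\theta^4/4$.

For Radau IIA,
$$
\det A\cdot\det(\Delta(\zeta)-\lambda)=Q(\lambda)-\zeta P(\lambda).
$$
The eigenvalues are bounded and their product is $(1-\zeta)/\det A$. Hence $|\lambda|\ge\theta/C$. They satisfy $|Q(\lambda)|\le|P(\lambda)|$, so $\operatorname{Re}\lambda\ge0$. By the mean value theorem,
$$
0\ge|Q(\lambda)|^2-|P(\lambda)|^2\ge(\det A)^2|\operatorname{Im}\lambda|^{2k}-C\operatorname{Re}\lambda .
$$
Thus $\operatorname{Re}\lambda\ge|\lambda|^{2k}/C\ge\theta^{2k}/C$.

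On the closed disc, the only eigenvalue with zero real part is therefore $\lambda=0$ at $\zeta=1$. It is simple, since $Q-P=-\lambda+O(\lambda^2)$. Compactness gives the last assertion of the lemma.

Consequently $|\det(\Delta+t)|\ge(\theta+t)/C$ for bounded $t$, and Cramer's rule gives (12). For large $t$, (12) is immediate. ∎

### 3.2 Frequency-domain bounds

Define
$$
B_\zeta(U,\Phi)=m(\Delta(\zeta)U,\Phi)+\tau a(U,\Phi)+\tau^2c(\Delta(\zeta)^{-1}U,\Phi).
$$
Let $M(\zeta)$ map a functional $L$ on $V^J$ to the solution $U\in V^J$ of $B_\zeta(U,\cdot)=L$. In the norm $\|\cdot\|$ and its dual,
$$
\|M(\zeta)\|\le C\theta^{-\alpha},\quad \|B_\zeta\|\le C\theta^{-\alpha'},\qquad
(\alpha,\alpha')=\begin{cases}(1,0),&c=0,\\(3k-1,1),&c\ne0.\end{cases} \tag{13}
$$

The bound on $B_\zeta$ follows from (12). If $c=0$, diagonalise $a$ with respect to $m$ on $V$. Then $\|M\|\le\sup_{t\ge0}(1+t)\|(\Delta+t)^{-1}\|\le C/\theta$.

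If $c\neq0$, put $\Delta(\zeta)$ in triangular Schur form by a unitary change of the stage variables. The system becomes triangular, with diagonal forms $\tau b_{\lambda/\tau}$. Here $\lambda$ runs over the eigenvalues and
$$
b_s=s\,m+a+s^{-1}c .
$$
Each diagonal form is coercive on $W$ with constant $\operatorname{Re}\lambda/C$. The off-diagonal forms have norm at most $C/\theta$. Back substitution and Lemma 4 give $\|M\|\le C\theta^{-2k}\theta^{-(k-1)}$.

At $\zeta=0$, the same argument on $V_0^J$ and $V_1^J$ shows that both substeps of the scheme are uniquely and boundedly solvable.

### 3.3 Energy estimates

**Lemma 5.** *The unsplit scheme, in which (3) is replaced by $U^n\in V^J$, satisfies (7) and (8).*

*Proof.* First let $c=0$. Project $f$ and $g$ onto $V$, using $m$ and $a$ respectively. In an eigenmode of $a$ with eigenvalue $\lambda\ge0$, the solution is the convolution $\tau R*(f+\lambda g)$, where
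$$
\sum R_n\zeta^n=(\Delta(\zeta)+\tau\lambda)^{-1}.
$$
We claim that
$$
\sup_n\|R_n\|\le C,\qquad \tau\lambda\sum\|R_n\|^2\le C,\qquad \tau\lambda\sup_\zeta\|(\Delta+\tau\lambda)^{-1}\|\le C .
$$
The last two bounds follow from (12) and Parseval's identity. For the first, the derivative of the generating function is bounded by $C\theta^{-2}$. Cauchy's formula on $|\zeta|=1-1/(n+1)$ then gives $n\|R_n\|\le C(n+1)$.

The first two bounds and Minkowski's inequality give the $f$-part of (7). The second bound and Cauchy–Schwarz give (8), and also the bound for $\max|U^n|$ in terms of $g$. The third bound and Parseval's identity give the remaining part of (7).

Now let $c\ne0$, and put $\mathcal E=\max(|U^{n,J}|+|Y^{n,J}|_c)$. Test with $(\mu_iU^{n,i})_i$, use $U=\partial Y-z$ in the elastic term, and apply (11). This gives
$$
\mathcal E^2+\tau\sum|U^n|_a^2\le C\mathcal D\mathcal N.
$$
Step $n$ involves only the last stages of earlier steps. The bound on $M(0)$ therefore gives $\|U^n\|+|Y^n|_c\le C(\mathcal E+\mathcal D)$. Hence $\mathcal N^2\le C(\mathcal D\mathcal N+\mathcal D^2)$, which is (7). ∎

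## 4. Stability of the split scheme

The predictor has the symbol
$$
\gamma(\zeta)=1-\Big(\frac{1-\zeta}{1-r\zeta}\Big)^q .
$$
The fraction maps the closed unit disc onto the disc with diameter $[0,2/(1+r)]$. Therefore
$$
|1-\gamma|\le\Big(\frac\theta{1-r}\Big)^q,\qquad |1-\gamma|\le H:=\Big(\frac2{1+r}\Big)^q. \tag{14}
$$
We use the first bound at low frequencies. At the other frequencies we use the second, together with the fact that the two subsystems respond with phases in a common quadrant.

### 4.1 A single frequency

**Lemma 6.** *Assume (II) or (III). Let $0<\eta\le1$, $\omega=|s|>0$, $\operatorname{Re}s\ge\eta\omega$ and $|1-\gamma|\le H$. In case (III), let $\omega\ge\omega_0(\eta,H,K_*,K')$. Then every $u\in W$ with $\operatorname{tr}_2u_2=\gamma\operatorname{tr}_1u_1$ satisfies*
$$
\|u\|_\omega\le C\mathcal R,\qquad \mathcal R=\sup_{0\ne v\in V}\frac{|b_s(u,v)|}{\|v\|_\omega},
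$$
*where $C$ depends only on $\eta,H,K_*$.*

*Proof.* On $W$ we have $|b_s(u,v)|\le\|u\|_\omega\|v\|_\omega$ and $\operatorname{Re}b_s(v,v)\ge\eta\|v\|_\omega^2$. Hence $u_1$ has a unique extension $w$ with $b_s(w,\phi)=0$ for all $\phi\in V_0$. Every extension $v_2$ of $u_1$ satisfies
$$
b_s(w,w)=b_s(w,v_2). \tag{15}
$$
Let $\Sigma$ be the closed sector spanned by $1$ and $s$. Its opening is at most $\pi/2$. If $|v|_c=0$, then
$$
b_s(v,v)\in\Sigma,\qquad |b_s(v,v)|\ge\|v\|_\omega^2/\sqrt2 . \tag{16}
$$

*Case (II).* Put $\sigma=b_s(w,w)\in\Sigma$, and let $v_2$ be the minimal extension. By (15) and (16), $\|w\|_\omega\le\sqrt2\|v_2\|_\omega$. Thus $|\sigma|\le\sqrt2K_*\|u_1\|_\omega^2$.

*Case (III).* Take $v_2$ from (6), treating real and imaginary parts separately. Put $\epsilon^2=K'\omega^{-1/2}$, which we may assume is at most $1$. For $\phi\in V_0$ we have $m(v_2,\phi)=m(P_0v_2,\phi)$, so
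$$
|b_s(v_2,\phi)|,\ |b_s(\phi,v_2)|\le\epsilon\|u_1\|_\omega\|\phi\|_\omega .
$$
It follows that $\|w-v_2\|_\omega\le\epsilon\eta^{-1}\|u_1\|_\omega$. Put $\sigma=s|v_2|^2\in\Sigma$. Then $|\sigma|\le K_*\|u_1\|_\omega^2$, and (15) gives
$$
|b_s(w,w)-\sigma|=\big|s^{-1}|v_2|_c^2+b_s(w-v_2,v_2)\big|\le2\epsilon^2\eta^{-1}\|u_1\|_\omega^2. \tag{17}
$$

*Both cases.* We have $\|w\|_\omega\le C\|u_1\|_\omega$. If $u_1\neq0$, then by (16) the number $\xi=\sigma/b_s(u_1,u_1)$ satisfies $\operatorname{Re}\xi\ge0$ and $|\xi|\le2K_*$. Since $H\ge1$,
$$
|1+\gamma\xi|\ge|1+\xi|-H|\xi|\ge\sqrt{1+|\xi|^2}-H|\xi|\ge\sqrt{1+4K_*^2}-2HK_*=:\delta_* .
$$
Condition (5) says exactly that $\delta_*>0$. Use (16), and in case (III) use (17) with $\omega_0$ large. We obtain
$$
|b_s(u_1,u_1)+\gamma b_s(w,w)|\ge\tfrac12\delta_*\|u_1\|_\omega^2. \tag{18}
$$

Finally, write $u_2=\gamma w+u_0$ with $u_0\in V_0$. Testing with $(0,u_0)\in V$ gives $\|u_0\|_\omega\le\mathcal R/\eta$. Testing with $(u_1,w)\in V$ gives
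$$
|b_s(u_1,u_1)+\gamma b_s(w,w)|\le\mathcal R\|(u_1,w)\|_\omega+|b_s(u_0,w)|\le C\mathcal R\|u_1\|_\omega .
$$
Together with (18), this proves the lemma. ∎

### 4.2 All frequencies

Let $G(\zeta)$ be the solution operator of
$$
\operatorname{tr}_2U_2=\gamma(\zeta)\operatorname{tr}_1U_1,\qquad B_\zeta(U,\Phi)=L(\Phi)\quad(\Phi\in V^J).
$$
The trial and test spaces both have dimension $J(\dim V_1+\dim V_0)$. An a priori bound therefore implies that $G(\zeta)$ exists.

**Proposition 7.** *Under the hypotheses of Theorem 1, $G(\zeta)$ exists and*
$$
\|G(\zeta)-M(\zeta)\|\le\begin{cases}C,&c=0,\\ C\theta^2,&c\ne0.\end{cases}
$$

*Proof.* Let $E$ be the minimal extension for $\|\cdot\|$, so that $\|E\|^2=K(1/\tau)$. Every trial function can be written uniquely as
$$
U=\tilde U-(1-\gamma)(0,E\tilde U_1),\qquad\tilde U\in V^J .
$$
The equation becomes
$$
\tilde U=ML+(1-\gamma)\,M\,B_\zeta\big((0,E\tilde U_1),\cdot\big).
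$$
By (13) and (14), the operator acting on $\tilde U$ on the right has norm at most
$$
CK(1/\tau)^{1/2}\,\theta^{\,q-\alpha-\alpha'}. \tag{19}
$$
The exponent is positive. Whenever (19) is at most $1/2$, we get $\|\tilde U\|\le2\|ML\|$, and hence
$$
\|G-M\|\le CK(1/\tau)^{1/2}\,\theta^{\,q-2\alpha-\alpha'} .
$$
This exponent is $q-2\ge0$ if $c=0$, and $q-6k+1\ge2$ otherwise.

In case (I), choose $K_0$ so that (19) is at most $1/2$ for all $\theta\le2$. This finishes that case.

In cases (II) and (III) we have $K(1/\tau)\le K_*+1$, after reducing $\tau_0$ in (III). The argument above therefore covers $\theta\le\theta_0$, for some $\theta_0>0$ independent of $\tau$.

Let $\theta\ge\theta_0$. By Lemma 4, all eigenvalues satisfy $1/C\le\operatorname{Re}\lambda\le|\lambda|\le C$. Pass to the Schur form. This preserves the trace condition because $\gamma$ is a scalar. Lemma 6 applies to every diagonal problem, with $s=\lambda/\tau$ and a fixed $\eta$. In case (III), we choose $\tau_0$ so that $|s|\ge\omega_0$.

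The norms $\tau^{1/2}\|\cdot\|_{|s|}$ and $\|\cdot\|$ are uniformly equivalent, and the off-diagonal forms are uniformly bounded. Back substitution gives $\|G\|\le C$. Also $\|M\|\le C$ by (13). Since $\theta\ge\theta_0$, the claim follows. ∎

### 4.3 Proof of Theorem 1

By causality, we may set the data to zero for $n<q$ and $n>N$. Denote generating functions by hats, and the unsplit solution by $(U_*,Y_*)$. Eliminating $\hat Y=\tau\Delta^{-1}(\hat U+\hat z)$ gives $\hat U=GL$ and $\hat U_*=ML$, where
$$
L=\tau m(\hat f,\cdot)+\tau a(\hat g,\cdot)-\tau^2c(\Delta^{-1}\hat z,\cdot).
$$
These are rational functions without poles in $|\zeta|<1$. By (12),
$$
\|L\|\le\tau|\hat f|+\tau^{1/2}|\hat g|_a+C\theta^{-1}\tau|\hat z|_c,\qquad
|\hat Y-\hat Y_*|_c\le C\theta^{-1}\|\hat U-\hat U_*\|.
$$
The two factors $\theta^{-1}$ occur only if $c\neq0$, and then Proposition 7 absorbs them. Parseval's identity yields
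$$
\sum\big(\|U^n-U_*^n\|^2+|Y^n-Y_*^n|_c^2\big)\le C\sum\big(\tau^2|f^n|^2+\tau|g^n|_a^2+\tau^2|z^n|_c^2\big).
$$
The right side is at most $C\mathcal D^2$. The left side controls both $\mathcal N(U-U_*,Y-Y_*)^2$ and $\tau\max|U^n-U_*^n|_a^2$. Lemma 5 now gives (7) and (8). ∎

**Remark 8 (large steps).** On a bounded interval $[0,T]$, the restriction $\tau\le\tau_0$ in (III) can be dropped if $C$ may depend on $T$. For $\tau_0<\tau\le T$, the number $K(1/\tau)$ is bounded and there are at most $T/\tau_0$ steps. The bounds for the two substeps in Section 3.2 give
$$
\|U^n\|+|Y^n|_c\le C\Big(\mathcal D+\max_{j<n}\big(\|U^j\|+|Y^j|_c\big)\Big).
$$
Iterating proves (7), so Theorem 3 also holds for these steps.

### 4.4 Proof of Theorem 2

Let $j$ be the first index with $\gamma_j\ne0$. Given $v_1$, let $Z\in W^J$ have all stages equal to $(v_1,0)$. Take $f^q=\tau^{-1}\Delta(0)Z$ and $g^q=Z$, and let all other data vanish.

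Then $U^q=Z$ and $\mathcal D\le C\|v_1\|$. Each stage of $U_2^{q+j}/\gamma_j$ is an extension of $v_1$. By (7), its norm is at most $C\|v_1\|/|\gamma_j|$. This bounds $K(1/\tau)$. The equivalences follow from Theorem 1(II). ∎

## 5. Proof of Theorem 3

Put $\varepsilon=\tau^k+\varepsilon_h+\varepsilon_0$.

**Step 1: a comparison sequence satisfying (3).** Let $(\tilde w^n,\tilde x^n)$ equal $(U^n,Y^n)$ for $n<q$, and $(w^n,x^n)$ for $n\ge q$. Set
$$
d=\tilde w-w-(0,\mathcal H\tilde w_2),\qquad e=U-w-d,\qquad e_Y=Y-\tilde x .
$$
Since $\tilde w^n\in V^J$, the sequence $w+d$ satisfies (3). Hence $e$ satisfies (3). Both $e$ and $e_Y$ have zero starting values. We claim that
$$
\max|d^n|+\Big(\tau\sum|d^n|_a^2\Big)^{1/2}+\tau\sum\big(|\partial d^n|+|d^n|_c\big)\le C(\tau^k+\varepsilon_0). \tag{20}
$$

We have $\mathcal HU=\psi*\big(1_{n\ge q}(1-S)^qU\big)$, where $\sum\psi_n\zeta^n=(1-r\zeta)^{-q}$. The sequence $\psi$ is summable. So the part of $d$ arising from $\tilde w-w$ satisfies $\sum\|\cdot\|\le C\varepsilon_0$. This controls its contribution to every term in (20).

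For the remaining part, consider the $q$-th backward difference of the function $w$. Since $q\ge k$, this difference and its time derivative are $O(\tau^k)$ in all three seminorms. The operator $\partial$ annihilates constants. Hence
$$
\tau\,\partial\big(1_{n\ge q}(1-S)^qw\big)
$$
is $O(\tau^{k+1})$ for $n\ge q+k$, and $O(\tau^k)$ for the $k$ preceding indices. Convolution with $\psi$ commutes with $\partial$, which proves (20).

**Step 2: the error equation.** By (9), the pair $(e,e_Y)$ solves the perturbed scheme of Theorem 1 with data
$$
\begin{aligned}
f_e&=[1-(1-S)^k]F(U)-\varphi-f+(w'-\partial w)-\partial d,\\
g_e&=-g-d,\\
z_e&=-z+(x'-\partial x)+d-\partial(\tilde x-x).
\end{aligned}
$$
Put $\chi_n=|U^n-w^n|+|U^n-w^n|_a$ and $X_N=\tau\sum_{n\le N}\chi_n$. By (9), (10) and Taylor's theorem,
$$
\big|[1-(1-S)^k]F(U)^n-\varphi^n\big|\le C\Big(\varepsilon+\sum_{j=1}^k\chi_{n-j}\Big).
$$
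The differentiation errors are $O(\tau^k)$. Theorem 1 and (20) therefore give
$$
\mathcal N(U-w,Y-x)\le C(\varepsilon+X_{N-1}). \tag{21}
$$

**Step 3: Gronwall's argument.** By (21) and Cauchy–Schwarz,
$$
X_N-X_{N-j}\le C_1(j\tau)^{1/2}(\varepsilon+X_{N-1}),
$$
where $X_n=0$ for $n<0$. Let $T_1=1/(4C_1^2)$. If $\tau\le T_1$, the choice $j=\lfloor T_1/\tau\rfloor$ gives $X_N\le2X_{N-j}+\varepsilon$. If $\tau>T_1$, take $j=1$. In either case at most $2T/T_1+1$ iterations give $X_N\le C\varepsilon$. With (21), this proves the error bound.

**Step 4: locally Lipschitz nonlinearities.** Let $c=0$ and $g=0$. We prove $\chi_n\le1$ by induction. It holds for $n<q$ because $\tau$ and $\tau^{-1/2}\varepsilon_0$ are small. If it holds for $n<N$, then Steps 2 and 3 are valid up to $N$, since $F$ is treated explicitly.

Write $e=e_A+e_B$, where $e_A$ is generated by the data $(f_e,g_e)=(-\partial d,-d)$. By (7) and (20),
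$$
|e_A^N|_a+|d^N|_a\le C\tau^{-1/2}(\tau^k+\varepsilon_0).
$$
By (8),
$$
|e_B^N|_a\le C\Big(\varepsilon+\Big(\tau\sum_{n<N}\chi_n^2\Big)^{1/2}\Big)\le C\varepsilon .
$$
Thus $\chi_N\le1$ under the stated smallness assumptions. ∎

For the homogeneous linear problem, Steps 1 and 2 with $w=x=0$ show that $\mathcal N(U,Y)\le C\varepsilon_0$, with $C$ independent of $T$. Under the hypotheses of Theorem 1, stability with respect to starting values is therefore also uniform in time.

## 6. Applications

Domains are bounded Lipschitz polygons or polyhedra in dimension two or three. Meshes are conforming, simplicial and shape-regular. We use continuous Lagrange elements of degree $p$.

We assume that the exact solution $u$, and the displacement $y$ if present, belong to
$$
C^{k+1}([0,T];H^1)\cap C^1([0,T];H^{p+1})
$$
on each subdomain. When $\Gamma$ carries an equation, we assume the same on $\Gamma$, with $H^{p+1}$ understood face by face. In each application we obtain
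$$
\mathcal N(U-u,Y-y)\le C(\tau^k+h^p+\varepsilon_0), \tag{22}
$$
with $C$ independent of $\tau$ and $h$. The $H^{p+1}$ regularity is used only to bound the spatial projection errors by $Ch^p$.

### 6.1 Dynamic boundary conditions

Consider (1) with $\mu,\beta>0$ and $\kappa\ge0$. Let $V_2$ be the bulk finite element space and $V_1$ its trace space. Put $c=0$ and
$$
m_1=\mu(\cdot,\cdot)_\Gamma,\quad a_1=\beta(\nabla_\Gamma\cdot,\nabla_\Gamma\cdot)_\Gamma+\kappa(\cdot,\cdot)_\Gamma,\quad m_2=(\cdot,\cdot)_\Omega,\quad a_2=(\nabla\cdot,\nabla\cdot)_\Omega .
$$
Assume $|f_\Omega'(t)|+|f_\Gamma'(t)|\le C(1+t^2)$, and that $f_\Omega(u)$ and $f_\Gamma(u)$ are $C^k$ in time with values in $L^2$.

**Theorem 9.** *Use BDF$k$ with $k\le6$, or Radau IIA with any $k$. Take $r=0$ and $q=\max(k,2)$. Then (22) holds whenever $\tau$, $h$ and $\tau^{-1/2}\varepsilon_0$ are sufficiently small. No relation between $\tau$ and $h$ is required.*

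*Proof.* We show that
$$
K(\omega)\le C(\omega^{-1/2}+h)\qquad(\omega\ge1). \tag{23}
$$
Localise $v\in V_1$ by a partition of unity to charts in which $\Gamma$ is a Lipschitz graph. Extend each piece constantly in the vertical direction, and multiply by $(1-t/\delta)_+$, where $t$ is the vertical distance to $\Gamma$. For $\delta\le\delta_0(\Omega)$, this gives an extension $\tilde v$ with
$$
\|\tilde v\|_{L^2(\Omega)}^2\le C\delta\|v\|_{L^2(\Gamma)}^2,\qquad
\|\nabla \tilde v\|_{L^2(\Omega)}^2\le C\big(\delta^{-1}\|v\|_{L^2(\Gamma)}^2+\delta\|\nabla_\Gamma v\|_{L^2(\Gamma)}^2\big).
$$
Let $I_h$ be the Scott–Zhang operator [15], with averaging over boundary faces for boundary nodes and over full elements for all other nodes. It preserves discrete boundary values, and $\|\nabla I_h\tilde v\|_{L^2}\le C\|\nabla\tilde v\|_{L^2}$. By scaling,
$$
\|I_h\tilde v\|_{L^2(\Omega)}^2\le C\big(\|\tilde v\|_{L^2(\Omega)}^2+h\|v\|_{L^2(\Gamma)}^2\big).
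$$
Taking $\delta=\delta_0\omega^{-1/2}$ proves (23). Hence (I) holds for small $\tau$ and $h$.

Let $w$ be the $(m+a)$-orthogonal projection of $u$ onto $V$. Define $F$ by
$$
m(F(v),\phi)=(f_\Omega(v_2),\phi_2)_\Omega+(f_\Gamma(v_1),\phi_1)_\Gamma\qquad(\phi\in W),
$$
and define $\varphi=F(u)$ by the same formula. Then (9) holds with $g=0$ and with $f$ the $m$-projection of $(w-u)'-(w-u)$. The embeddings $H^1\subset L^6$ on $\Omega$ and $\Gamma$ give the local form of (10), and also $\varepsilon_h\le Ch^p$. Theorem 3 applies. ∎

**The scheme of Altmann and Zimmer.** For BDF2 with $q=2$ and $r=0$, our scheme is, apart from start-up, one of the variants in [4, §3.2]. Their main three-step scheme uses a different difference quotient in the boundary columns of the bulk mass matrix. For the linear problem on matching meshes, this adds to $B_\zeta$ the term
$$
-\tfrac12\zeta(1-\zeta)^3\,m_2(E_0U_1,\Phi_2),
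$$
where $E_0$ extends by zero nodal values. Its norm is at most $Ch^{1/2}\theta^3$. Since $\|G\|\le C/\theta$, a Neumann series preserves Proposition 7 for small $h$.

The additional consistency error is $\tau^{-1}$ times a third difference of $\tilde w_1$, together with second differences in the first two steps. It contributes $O(\tau^2+\varepsilon_0)$ to $\mathcal D$. So their scheme also has order two without a CFL condition.

**The case $\beta=0$.** On quasi-uniform meshes and for $\omega\ge1$,
$$
\frac1{C\omega h}\le K(\omega)\le C\Big(h+\frac1{\omega h}\Big).
$$
The extension $E_0$ gives the upper bound. For the lower bound, take a nodal basis function $v_1$. By the inverse trace inequality, every discrete extension satisfies
$$
\|\nabla v_2\|_{L^2(\Omega)}^2\gtrsim h\|\nabla_\Gamma v_1\|_{L^2(\Gamma)}^2\gtrsim h^{-1}\|v_1\|_{L^2(\Gamma)}^2 .
$$
By Theorem 1(I), small $h$ and small $\tau/h$ are sufficient for (7) at every order. By Theorem 2, boundedness of $\tau/h$ is necessary, for $\tau\le1$ and any fixed predictor.

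**Kinetic boundary conditions.** For the linear wave analogue of (1), studied in [16], the forms $a_i$ above become $c_i$. Taking $\delta=\delta_0/\omega$ gives $K(\omega)\le C(\omega^{-1}+h)$. Let $x$ be the $(m+c)$-projection of $y$ onto $V$, and let $w=x'$. Case (I) then gives (22) at every order for small $\tau$ and $h$, using Radau IIA with $r=0$ and $q>6k$.

### 6.2 Parabolic transmission problems

Let $\Omega$ be divided into Lipschitz polyhedral subdomains $\Omega_1,\Omega_2$, resolved by the mesh. Assume that $\Omega_1$ is connected and that $\partial\Omega_1\cap\partial\Omega$ has positive surface measure. Consider
$$
\rho u_t-\operatorname{div}(\mathsf A\nabla u)=f_\Omega(t,\cdot)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
$$
The coefficient $\rho$ and the symmetric matrix $\mathsf A$ are measurable, bounded and uniformly positive.

Let $V_i$ consist of the restrictions to $\Omega_i$ of the finite element functions in $H_0^1(\Omega)$. Let $\operatorname{tr}_i$ be the traces on the interface, and let $m_i,a_i$ be the natural forms.

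**Theorem 10.** *For every $k$ and $q\ge\max(k,2)$, there is $r<1$, independent of $\tau$ and $h$, such that the Radau IIA scheme satisfies (7) and (22) for all $\tau$ and $h$. The same holds for BDF2.*

*Proof.* Extend $v_1\in V_1$ by zero outside $\Omega$. This gives an $H^1$ function on the complement of $\overline{\Omega}_2$, which is an open set with compact Lipschitz boundary. Apply Stein's extension operator [17, Chapter VI], which is bounded in both $L^2$ and $H^1$. The result vanishes outside $\Omega$, so it lies in $H_0^1(\Omega)$.

Now apply a Scott–Zhang operator that averages over full elements. Choose elements of $\Omega_1$ for nodes in $\overline\Omega_1$, and assign zero to nodes on $\partial\Omega$. This operator leaves $v_1$ unchanged and is stable in $L^2$ and in $H_0^1$. We obtain a discrete extension $E$ with
$$
\|Ev_1\|_{L^2(\Omega_2)}\le C\|v_1\|_{L^2(\Omega_1)},\qquad
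\|Ev_1\|_{H^1(\Omega_2)}\le C\|v_1\|_{H^1(\Omega_1)}. \tag{24}
$$
Poincaré's inequality on $\Omega_1$ gives $K(\omega)\le K_*$ for all $\omega$ and $h$. Choose $r$ by (5), so that (II) holds.

With $w$ the Ritz projection of $u$, (9) holds with $F=\varphi=g=0$ and with $f$ the $m$-projection of $(w-u)'$. Theorem 3 applies. ∎

### 6.3 Stokes flow and a thick elastic solid

In the geometry of Section 6.2, consider
$$
\rho_f\,\partial_tu_1-\operatorname{div}\sigma_f(u_1,\pi)=f_1,\quad \operatorname{div}u_1=0\quad\text{in }\Omega_1,
$$
$$
\rho_s\,\partial_tu_2-\operatorname{div}\sigma_s(y)=f_2,\quad \partial_ty=u_2\quad\text{in }\Omega_2 .
$$
Here $\sigma_f=2\mu_f\mathsf e(u_1)-\pi I$, where $\mathsf e$ is the symmetric gradient, and $\sigma_s$ is the linear elastic stress. Velocity and traction are continuous across the interface. Homogeneous Dirichlet conditions hold on $\partial\Omega$. All material parameters are arbitrary positive constants. Assume $\pi\in C([0,T];H^p(\Omega_1))$.

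Use quasi-uniform meshes and an inf–sup stable Taylor–Hood pair of degrees $(p,p-1)$ in the fluid. Let $V_1$ be the discretely divergence-free fluid velocities, and $V_2$ the degree-$p$ solid space. The nonzero forms are
$$
m_1=\rho_f(\cdot,\cdot),\quad a_1=2\mu_f(\mathsf e(\cdot),\mathsf e(\cdot)),\quad m_2=\rho_s(\cdot,\cdot),\quad c_2=(\sigma_s(\cdot),\mathsf e(\cdot)).
$$
Thus the solid receives the predicted velocity and the fluid receives the traction. This is the reverse of the classical assignment, which suffers from the added-mass instability [18].

**Theorem 11.** *Use Radau IIA with any $k$, or BDF2, and let $q>6k$. There are $r<1$ and $\tau_0>0$, independent of $h$, such that (7) holds uniformly in time for $\tau\le\tau_0$. On $[0,T]$, both (7) and (22) hold for all $\tau$ and $h$.*

*Proof.* We verify (6). Let $\omega\ge1$ and $\|v_1\|_\omega=1$. Put $\tilde v=Ev_1$, with $E$ from (24) applied componentwise. Korn's inequality in the fluid gives
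$$
\|\tilde v\|_{L^2}\le C\omega^{-1/2},\qquad\|\tilde v\|_{H^1}\le C .
$$
Let $\mathcal S$ be the strip in $\Omega_2$ of width $1/\omega$ along $\partial\Omega_2$. Applying the one-dimensional inequality $\|\phi\|_\infty^2\le C\|\phi\|_{L^2}\|\phi\|_{H^1}$ along vertical lines in boundary charts gives
$$
\|\tilde v\|_{L^2(\mathcal S)}^2\le C\omega^{-1}\|\tilde v\|_{L^2}\|\tilde v\|_{H^1}\le C\omega^{-3/2}.
$$
Set
$$
\chi=\min\big(1,\omega\operatorname{dist}(\cdot,\partial\Omega_2)\big),\qquad v_2=\tilde v-P_0(\chi\tilde v).
$$
This is an extension of $v_1$, and
$$
|v_2|^2\le4|\tilde v|^2\le C(\rho_s/\rho_f)|v_1|^2 .
$$
This is the first inequality in (6).

Since $P_0v_2=P_0((1-\chi)\tilde v)$, we have $\omega|P_0v_2|^2\le C\omega^{-1/2}$. On quasi-uniform meshes, the $L^2$ projection $P_0$ is stable in $H_0^1(\Omega_2)$. Therefore
$$
|v_2|_c^2\le C\big(\|\tilde v\|_{H^1}^2+\omega^2\|\tilde v\|_{L^2(\mathcal S)}^2\big)\le C\omega^{1/2}.
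$$
This proves (6). Choose $r$ by (5). Theorem 1(III) and Remark 8 give the stability statements.

For the error bound, let $w$ be the $H^1(\Omega)$-orthogonal projection of $u$ onto $V$. By the inf–sup condition, the interpolant of $u$ can be made discretely divergence-free by a fluid correction of $H^1$ norm $O(h^p)$. Extend this correction into the solid by $E$. The same construction applies to $u'$, so
$$
\|w-u\|_{H^1}+\|w'-u'\|_{H^1}\le Ch^p .
$$
Let $x$ be the $(m_2+c_2)$-orthogonal projection of $y$ onto $V_2$. Then $|x'-w|_c\le Ch^p$.

Let $\pi_h$ be the $L^2$ projection of $\pi$ onto the pressure space. For $v\in V$, the residual in (9) is
$$
m(w'-u',v)-m_2(x-y,v_2)+a_1(w_1-u_1,v_1)+(\pi-\pi_h,\operatorname{div}v_1).
$$
The first two terms are bounded by $Ch^p|v|$. The last two are bounded by $Ch^p|v|_a$. By Riesz representation, (9) holds with $\varepsilon_h\le Ch^p$. Theorem 3 gives (22). ∎
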